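\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\Qbar{\overline{\mathbb Q}}
\def\cO{\mathcal O}
\def\la{\lambda}
\def\La{\Lambda}
\def\id{\mathrm{id}}
\def\diag{\operatorname{diag}}
\def\ord{\operatorname{ord}}

\begin{document}

\title[Conjugacy of resonant $p$-adic germs]{Formal and analytic conjugacy of resonant $p$-adic germs in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37P20; Secondary 12H25, 32P05, 37G05}
\keywords{Non-Archimedean dynamics, resonances, Poincar\'e--Dulac normal form, small divisors, Legendre's formula}

\begin{abstract}
Let $\La$ be an invertible diagonal matrix over a $p$-adic field. Must two analytic germs with linear part $\La$ that are formally conjugate be analytically conjugate? The answer is yes in one variable and, by a theorem of Herman and Yoccoz, for non-resonant Diophantine eigenvalues. The resonant case was raised by Jenkins and Spallone, who gave a positive answer for two families of germs in two variables. We solve the problem in any number of variables for every $\La$ with algebraic entries, both for germs with algebraic coefficients and for arbitrary germs. In two variables we solve it for every resonant $\La$: the answer is yes if and only if at least one eigenvalue is not a unit. In particular, formal conjugacies can diverge $p$-adically in the absence of Liouville numbers. We also determine when all germs with linear part $\La$ have a convergent Poincar\'e--Dulac normalization.
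\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime number and let $K$ be a closed subfield of $\C_p$, with $|p|=1/p$ and ring of integers $\cO$. We regard $\Qbar$ as a subfield of $\C_p$. A power series in $x=(x_1,\dots,x_n)$ over $K$ is \emph{convergent} if its coefficients of degree $d$ are bounded by $C^{d+1}$ for some $C$. A \emph{germ} is an $n$-tuple of convergent series without constant term, with invertible linear part. Two germs $F$ and $G$ are \emph{formally conjugate} if
\begin{equation}\label{eq:conj}
F\circ H=H\circ G
\end{equation}
for some invertible formal map $H$ over $K$. They are \emph{analytically conjugate} if $H$ can be chosen convergent. We fix $\La=\diag(\la_1,\dots,\la_n)$ with $\la_i\in K^*$, and we call $\La$ \emph{rigid} if formally conjugate germs with linear part $\La$ are always analytically conjugate. Our aim is to decide which $\La$ are rigid.

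Over $\C$, rigidity fails for two classical reasons. One is the presence of small divisors $\la^m-\la_i$. The other is the presence of \emph{resonances}, that is, of relations $\la^m=\la_i$ with $m\in\N^n$ and $\deg m:=m_1+\dots+m_n\ge2$. Resonances can make the coefficients of $H$ grow like factorials, already for $n=1$ and $\la_1=1$; see \cite{Br,Vo}.

Over $K$, every $\La$ is rigid when $n=1$ \cite{HY,JS1}. For $n\ge2$, Herman and Yoccoz \cite{HY} proved that a germ with non-resonant linear part $\La$ is analytically linearizable if there are $c,\tau>0$ such that
\begin{equation}\label{eq:D}
|\la^m-\la_i|\ge c\,(\deg m)^{-\tau}\quad\text{whenever $m\neq0$ and $\la^m\ne\la_i$.}
\end{equation}
They also showed that some such condition is needed. By Yu's bounds for $p$-adic logarithmic forms \cite{Yu}, condition \eqref{eq:D} holds whenever the $\la_i$ are algebraic.

Jenkins and Spallone \cite{JS2} raised the question of what happens in the presence of resonances. They proved that $\La$ is rigid for $n=2$ in two cases: when $|\la_1|\neq1$ and $\la_2$ is a power $\la_1^k$ with $k\ge2$, and when $\la_1=1$ and $|\la_2|\ne1$. Contracting germs in higher dimension are studied in \cite{Ru}, and quantitative results on $p$-adic normal forms of vector fields are given in \cite{Te}. To our knowledge, the question has remained open for the other resonant linear parts, even in the plane, where these include saddles and germs tangent to the identity.

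Two equations show what is at stake. Euler's equation $\phi+y^2\phi'=y$ has the solution $\sum_j(-1)^jj!\,y^{j+1}$, which diverges over $\C$ and converges $p$-adically. This is typical of one variable. Formal solutions with algebraic coefficients of algebraic differential equations converge $p$-adically, by theorems of Clark \cite{Cl} in the linear case and of Sibuya and Sperber \cite{SS} in general; see \cite{KR} for explicit bounds when the indicial polynomial splits over $\Q$. One might therefore expect that only Liouville numbers can obstruct rigidity. However, the equation
\begin{equation}\label{eq:euler}
(x\partial_x+y^2\partial_y)\phi=\frac{xy}{1-x}
\quad\text{has the solution}\quad
\phi=\sum_{k\ge1}\sum_{j\ge0}\frac{(-1)^jj!}{k^{j+1}}\,x^ky^{j+1}.
\end{equation}
For $j=k=p^e$, the coefficient has absolute value at least $(k/2)^k$. Hence $\phi$ diverges at every prime. Each divisor $k$ is harmless by itself, but the resonant term $y^2\partial_y$ causes it to be used about $k$ times. We shall determine exactly when this kind of divergence can occur in \eqref{eq:conj}.

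Consider the monoids
$$
U=\{m\in\N^n:|\la^m|=1\},\qquad R=\{m\in\N^n:\la^m=1\}.
$$
The \emph{rank} of such a monoid is the dimension of its span over $\Q$. The \emph{core} of $\La$ is the set $S$ of indices $i$ such that $m_i>0$ for some $m\in U$. Since $|\C_p^*|=p^{\Q}$, there are two possibilities.
\begin{itemize}
\item If $|\la_i|<1<|\la_j|$ for some $i,j$, we call $\La$ \emph{mixed}. Then $S=\{1,\dots,n\}$ and $U$ has rank $n-1$.
\item Otherwise $S=\{i:|\la_i|=1\}$ and $U$ has rank $\#S$.
\end{itemize}
We say that \emph{the core is resonant} if there is a resonance $\la^m=\la_i$ with $i\in S$. In that case $m$ is supported in $S$. The core is resonant in particular when $R\ne\{0\}$.

\begin{theo}\label{th:alg}
Let $K=\C_p$ and let $\la_1,\dots,\la_n$ be algebraic. The following are equivalent.
\begin{enumerate}
\item[(i)] Any two formally conjugate germs with linear part $\La$ and with algebraic Taylor coefficients are analytically conjugate.
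\item[(ii)] The core is not resonant, or $U$ has rank one.
\end{enumerate}
\end{theo}

For germs with arbitrary coefficients there is one more obstruction.

\begin{theo}\label{th:all}
If the core is resonant, then $\La$ is rigid if and only if $U$ has rank one and there is no relation
\begin{equation}\label{eq:rel}
\la_i=\la^m\quad\text{with }m\in\N^n,\ m\ne0,\ m_i=0.
\end{equation}
If the core is not resonant and \eqref{eq:D} holds, then $\La$ is rigid.
\end{theo}

The first assertion needs no arithmetic hypothesis. In the plane it completes the theorem of Jenkins and Spallone.

\begin{coro}\label{co:plane}
If $n=2$ and $\La$ is resonant, then $\La$ is rigid if and only if $|\la_1|\ne1$ or $|\la_2|\ne1$.
\end{coro}

A \emph{normal form} is a formal map with linear part $\La$ that commutes with $\La$. By the Poincar\'e--Dulac theorem, every germ with linear part $\La$ is formally conjugate to a normal form. We write $\la^U=\{\la^m:m\in U\}$.

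\begin{coro}\label{co:PD}
Assume \eqref{eq:D}. All germs with linear part $\La$ are analytically conjugate to normal forms if and only if the core is not resonant or $\la^U$ is finite.
\end{coro}

Section~\ref{sec:proof} contains the proofs. We first remove the terms that cause no small divisors, and we deduce the above results from a more precise statement, Theorem~\ref{th:main}. Its positive parts rest on a lower bound for products of divisors, Proposition~\ref{pr:leg}. Its negative parts come from three constructions. Section~\ref{sec:ex} gives examples and records the cases that we do not treat.

\section{Proof of Theorems \ref{th:alg} and \ref{th:all}}\label{sec:proof}

\subsection{Removal of non-resonant terms}

We shall often use Dickson's lemma: a subset of $\N^n$ has finitely many minimal elements. In particular $U$ is finitely generated, so $\la^U$ is finite if and only if it consists of roots of unity. To \emph{rescale} means to conjugate by $x\mapsto p^ex$ with $e$ large.

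Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. A monomial $x^m$, $m\neq0$, in the $i$-th component of a map or of a vector field has \emph{weight} $\mu=m-e_i$. Each weight that occurs in $F\circ G$ is the sum of a weight of $F$ and some weights of $G$. We put
$$
L_0=\{\mu\in\Z^n:\la^\mu=1\}\subset L_1=\{\mu\in\Z^n:|\la^\mu|=1\}.
$$
An \emph{$L$-map} is a formal map whose weights all lie in $L$. Thus the $L_0$-maps are the maps that commute with $\La$.

\begin{lem}\label{le:norm}
Let $L=L_1$, or let $L=L_0$ and assume that $\la^U$ is finite. Every germ $F$ with linear part $\La$ is analytically conjugate to an $L$-map $G$ with linear part $\La$. If $F$ has algebraic coefficients, then so has $G$.
\end{lem}

\begin{proof}
There is $\omega\ge1$ such that $\max(1,|\la^\mu|)\le\omega|\la^\mu-1|$ for all weights $\mu\notin L$. Indeed, $\omega=1$ works for $\mu\notin L_1$. Moreover, every $m$ with $|\la^m|=|\la_i|$ is the sum of a minimal such vector and an element of $U$. Hence, if $\la^U$ is finite, $\la^\mu$ takes finitely many values on the weights in $L_1$.

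Write $F=\La\circ(\id+f)$. We look for $G=\La\circ(\id+g)$ and $H=\id+h$, where $g$ and $h$ have order at least $2$, the weights of $g$ lie in $L$, and those of $h$ lie outside $L$. With $h^\La=\La^{-1}\circ h\circ\La$, equation \eqref{eq:conj} reads
\begin{equation}\label{eq:rec}
g+(h^\La-h)=f\circ H-\big(h^\La\circ(\id+g)-h^\La\big).
\end{equation}
A coefficient of weight $\mu$ in $h^\La-h$ is $\la^\mu-1$ times that in $h$. So \eqref{eq:rec} determines $g$ and $h$ degree by degree, by rational operations.

Rescale so that the coefficients of $f$ are bounded by $1/\omega$. We show by induction on the degree that the coefficients of $g$ are bounded by $1/\omega$ and those of $h$ by $1$. In the current degree, the coefficients of $f\circ H$ are bounded by $1/\omega$. The last bracket in \eqref{eq:rec} has no weight in $L$, and this gives the bound for $g$.

A coefficient of weight $\mu$ in that bracket is a sum of terms of the following kind: an integer, times $\la^{\mu'}$ with $\mu-\mu'\in L\subset L_1$, times a coefficient of $h$, times at least one coefficient of $g$. It is therefore bounded by $|\la^\mu|/\omega$. Division by $\la^\mu-1$ gives the bound for $h$.
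\end{proof}

The next lemma is standard for $L_0$; see \cite[Proposition~2.1]{Ra}.

\begin{lem}\label{le:Lmap}
Let $L=L_0$ or $L_1$. If $F$ and $G$ are $L$-maps with linear part $\La$, then every formal solution $H$ of \eqref{eq:conj} is an $L$-map.
\end{lem}

\begin{proof}
Otherwise, let $h$ be the sum of the monomials of $H$ of lowest degree among those with weight outside $L$. Comparing such monomials in \eqref{eq:conj} gives $\La\circ h=h\circ\La$. So the weights of $h$ lie in $L_0\subset L$, a contradiction.
\end{proof}

Suppose now that $\La$ is not mixed. Write $z$ for the variables with index in $S$ and $y$ for the others. An $L_1$-map then has the form
$$
H=\big(h(z),Q(z,y)\big),\qquad Q=Q_1+\dots+Q_{d_0},
$$
where $Q_d$ is a homogeneous polynomial of degree $d$ in $y$, and $d_0$ depends only on $\La$. Let $A_d(z)$ be the vector of those coefficients of $Q_d$ that are allowed in an $L_1$-map.

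\begin{lem}\label{le:tri}
Let $F=(f(z),P(z,y))$ and $G=(g(z),\tilde P(z,y))$ be convergent $L_1$-maps with linear part $\La$, and let $H=(h,Q)$ satisfy \eqref{eq:conj}. If $h,A_1,\dots,A_{d-1}$ converge, then
\begin{equation}\label{eq:sys}
A_d\circ g=BA_d+b,
\end{equation}
with a convergent matrix $B(z)$ and a convergent vector $b(z)$. The matrix $B(0)$ is diagonal, and its diagonal entries are units of the form $\la_i\la^{-m}$ with $\deg m=d$. If $F,G,H$ have algebraic coefficients, then so have $B$ and $b$.
\end{lem}

\begin{proof}
View $P_1$ and $\tilde P_1$ as invertible matrices depending on $z$. The part of degree $d$ in $y$ of the equation $P(h,Q)=Q(g,\tilde P)$ expresses
$$
Q_d\big(g(z),\tilde P_1(z)y\big)-P_1\big(h(z)\big)\,Q_d(z,y)
$$
in terms of $F$, $G$, $h$ and $Q_1,\dots,Q_{d-1}$. Replacing $y$ by $\tilde P_1(z)^{-1}y$ gives \eqref{eq:sys}. Finally, $P_1(0)=\tilde P_1(0)=\diag(\la_i)_{i\notin S}$, which gives $B(0)$.
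\end{proof}

\subsection{The main result}\label{ssec:main}

If the core is resonant and $U$ has rank one, we are in one of two situations.
\begin{itemize}
\item \emph{Saddle}: $n=2$, $\La$ is mixed, and $\la_1^a\la_2^b=1$ for some $a,b\ge1$.
\item \emph{Semi-parabolic}: $\La$ is not mixed, $S=\{s\}$, and $\la_s$ is a root of unity.
\end{itemize}
In both, $\la^U$ is finite and $R=\N r$ for a vector $r$ with support $S$. A relation \eqref{eq:rel} can then occur only in the semi-parabolic case, and only with $i\ne s$.

\begin{theo}\label{th:main}
All germs below have linear part $\La$.
\begin{enumerate}
\item If the core is not resonant and \eqref{eq:D} holds, then $\La$ is rigid.
\item Let the core be resonant and let $U$ have rank one. If there is no relation \eqref{eq:rel}, then $\La$ is rigid. In any case, if $K=\C_p$, formally conjugate germs with algebraic coefficients are analytically conjugate.
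\item Let the core be resonant and let $\la^U$ be infinite. There are formally conjugate germs $F$ and $F_0$, with coefficients in $\Q(\la_1,\dots,\la_n)$, such that $F_0$ is a normal form and $F$ is not analytically conjugate to any normal form.
\item If $R$ has rank at least two, there are two germs that are formally but not analytically conjugate. They have algebraic coefficients if the $\la_i$ are algebraic.
\item If the core is resonant, $U$ has rank one and there is a relation \eqref{eq:rel}, then $\La$ is not rigid.
\end{enumerate}
\end{theo}

We first deduce the results of the introduction. Suppose that the core is resonant and that the rank of $U$ is not one. This rank is then at least two. Either $\la^U$ is infinite and (3) applies, or $R$ has the same rank as $U$ and (4) applies. Together with (1), (2), (5) and Yu's theorem, this proves Theorems~\ref{th:alg} and~\ref{th:all}.

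For Corollary~\ref{co:plane}, let $n=2$ and let $\La$ be resonant. If both eigenvalues are units, the core is resonant and $U$ has rank two. If $S$ is empty, only finitely many weights lie in $L_1$, so \eqref{eq:D} holds and (1) applies. In the remaining cases $\La$ is a saddle or is semi-parabolic, and there is no relation \eqref{eq:rel}.

For Corollary~\ref{co:PD}, necessity follows from (3). If $\la^U$ is finite, we apply Lemma~\ref{le:norm}. If the core is not resonant, then $R=\{0\}$, so distinct solutions of $\la^m=\la_i$ are incomparable in $\N^n$. By Dickson's lemma all normal forms are then polynomial, and we apply (1).

\subsection{Products of small divisors}

The following proposition counts divisors level by level, as Legendre's formula does for the factors of $N!$. Counting of this kind goes back to Siegel \cite{Si} in linearization problems, and it underlies the $p$-adic estimates for differential equations in \cite{Cl,KR}.

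\begin{prop}\label{pr:leg}
Let $c,\tau>0$, let $1\le n_1<\dots<n_k\le N$ be integers, and let $\zeta_1,\dots,\zeta_k\in\C_p$ satisfy
$$
|\zeta_i|\ge c\,n_i^{-\tau},\qquad |\zeta_j-\zeta_i|\ge c\,(n_j-n_i)^{-\tau}\quad(i<j).
$$
Then $\prod_i\min(1,|\zeta_i|)\ge\exp(-\tau c^{-1/\tau}N)$. In particular, a product of distinct positive integers not exceeding $N$ has absolute value at least $\exp(-N)$.
\end{prop}

\begin{proof}
Let $w>0$, and consider the indices $i$ with $|\zeta_i|\le\exp(-w)$. The corresponding $n_i$, and their mutual distances, are at least $(c\exp w)^{1/\tau}$. So there are at most $N(c\exp w)^{-1/\tau}$ such indices. Integrating over $w\in(0,\infty)$ gives the bound. For the last assertion, take $\zeta_i=n_i$ and $c=\tau=1$.
\end{proof}

We need two consequences in one variable. In both, $g(t)=t+at^{k+1}+\cdots$ is convergent, with $a\ne0$ and $k\ge1$, and $\Delta\phi=\phi\circ g-\phi$. The first is a difference analogue of Clark's theorem.

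\begin{lem}\label{le:clark}
Let $\mathcal L=\sum_{j=0}^Ja_j(t)\Delta^j$, where the $a_j$ are convergent and not all zero. Assume that $\mathcal L=\Delta$, or that $g$ and the $a_j$ have algebraic coefficients. If $\phi\in K[[t]]$ and $\mathcal L\phi$ converges, then $\phi$ converges.
\end{lem}

\begin{proof}
After rescaling, and multiplying $\mathcal L$ by a power of $p$, we may assume that $g$, the $a_j$ and $\mathcal L\phi$ lie in $\cO[[t]]$. We have
$$
\Delta^jt^m=a^j\,m(m+k)\cdots\big(m+(j-1)k\big)\,t^{m+jk}+\cdots.
$$
Put $\nu=\min_j(\ord a_j+jk)$. Then $\mathcal Lt^m=M(m)t^{m+\nu}+\cdots$, where $M$ is a polynomial. It is non-zero, because the contributions of different $j$ have different degrees. By assumption, its roots are algebraic.

Write $\phi=\sum\phi_mt^m$. Since $\mathcal L$ preserves $\cO[[t]]$, we have $|M(m)|\le1$ and
$$
|M(m)\phi_m|\le\max(1,|\phi_0|,\dots,|\phi_{m-1}|).
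$$
If $m_0\ge1$ exceeds all integer roots of $M$, it follows that
$$
|\phi_m|\le C\prod_{l=m_0}^m|M(l)|^{-1}\qquad(m\ge m_0).
$$
For each root $\gamma$ of $M$, Liouville's inequality gives $|l-\gamma|\ge c\,l^{-\tau}$ for $l\ge m_0$, where we may take $c\le1\le\tau$. Proposition~\ref{pr:leg} thus applies to the numbers $l-\gamma$. Hence $|\phi_m|$ grows at most exponentially.
\end{proof}

The second consequence is essentially in \cite{JS1}. We include a short proof by means of the iterative logarithm (cf.\ \cite{RL}).

\begin{lem}\label{le:par}
Let $f(t)$ be convergent and let $h(t)$ be an invertible formal series with $f\circ h=h\circ g$. Then $h$ converges.
\end{lem}

\begin{proof}
Rescale so that $g\equiv t$ modulo $p\,\cO[[t]]$. Then $\Delta$ maps $\cO[[t]]$ into $p\,\cO[[t]]$. So the derivation $\log(1+\Delta)$ has the form $v\,d/dt$, with $v=at^{k+1}+\dots\in\cO[[t]]$. In the same way, $f$ gives a convergent series $w$, and we have $w\circ h=v\,h'$.

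Write $1/v=V'+\rho/t$ and $1/w=W'+\sigma/t$, where $V$ and $W$ are Laurent series with a pole of order $k$. They converge, because $|j|\ge1/j$ for integers $j\geq 1$. Put $h=h'(0)\,t\,u(t)$, so that $u(0)=1$. Comparing residues in $h'/(w\circ h)=1/v$ gives $\sigma=\rho$. Integrating, we obtain a constant $\kappa$ such that
$$
t^k\Big(W\big(h'(0)\,t\,u\big)+\sigma\log u-V(t)-\kappa\Big)=0.
$$
As a function of $(t,u)$, the left-hand side is analytic at $(0,1)$. At $t=0$ it equals $Cu^{-k}-C'$ with $C\ne0$. The implicit function theorem shows that $u(t)$ converges.
\end{proof}

\subsection{Convergence}

Throughout this subsection, $F$ and $G$ are germs with linear part $\La$, and $H$ is an invertible formal solution of \eqref{eq:conj}.

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
If $\La$ is mixed, it has no resonance, and both germs are analytically linearizable by the theorem of Herman and Yoccoz.

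Let $\La$ not be mixed. By Lemmas~\ref{le:norm} and~\ref{le:Lmap}, we may assume that $F$, $G$ and $H$ are $L_1$-maps. If $S$ is empty, $H$ is a polynomial and we are done. Otherwise we apply the theorem of Herman and Yoccoz in the variables $z$. This allows us to assume that $f=g=\La_S:=\diag(\la_i)_{i\in S}$ in Lemma~\ref{le:tri}. Then $h$ commutes with $\La_S$, so it is linear.

We show by induction on $d$ that $A_d=\sum_{a\in\N^S}\alpha_az^a$ converges. After rescaling $z$ and multiplying $A_d$ by a power of $p$, we may assume that $B=\sum B_az^a$ and $b=\sum b_az^a$ have coefficients in $\cO$. Equation \eqref{eq:sys} becomes
$$
\big(\la^a-B(0)\big)\alpha_a=b_a+\sum_{a'<a}B_{a-a'}\alpha_{a'}.
$$
Let $\beta$ run over the diagonal entries of $B(0)$. Since $R=\{0\}$, Dickson's lemma gives $n_0\ge1$ such that $\la^a\ne\beta$ for all $\beta$ when $\deg a\ge n_0$. As $|\la^a-\beta|\le1$, we obtain for such $a$
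$$
\|\alpha_a\|\le\max\Big(1,\max_{a'<a}\|\alpha_{a'}\|\Big)\prod_\beta|\la^a-\beta|^{-1}.
$$
By iteration, there is a chain $a_1<\dots<a_k=a$ in $\N^S$, with $\deg a_1\ge n_0$, such that
$$
\|\alpha_a\|\le C\prod_\beta\prod_{j=1}^k|\la^{a_j}-\beta|^{-1},
$$
where $C$ does not depend on $a$.

Fix $\beta=\la_i\la^{-m}$, and put $\zeta_j=\la^{a_j}-\beta$ and $n_j=\deg a_j$. Then $|\zeta_j|$ is a fixed multiple of $|\la^{a_j+m}-\la_i|$. For $l<j$ we have $|\zeta_j-\zeta_l|=|\la^{a_j-a_l}-1|$, and this is non-zero because $R=\{0\}$. By \eqref{eq:D}, the hypotheses of Proposition~\ref{pr:leg} hold with constants independent of the chain. Hence $\|\alpha_a\|$ grows at most exponentially in $\deg a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
By Lemmas~\ref{le:norm} and~\ref{le:Lmap}, we may assume that $F$, $G$ and $H$ are $L_0$-maps.

If $K=\C_p$ and $F,G$ have algebraic coefficients, we may also assume that $H$ has algebraic coefficients. Indeed, let $X_d$ be the variety of invertible $d$-jets that satisfy \eqref{eq:conj} up to degree $d$. It is non-empty and defined over $\Qbar$, and $X_d(\Qbar)$ is a coset of the centralizer of the $d$-jet of $G$. For $e\ge d$, the image of $X_e(\Qbar)$ in $X_d(\Qbar)$ is a coset of a closed subgroup. These images decrease with $e$, so they stabilize. The stable images are non-empty and map onto one another, and a compatible sequence of points gives the required $H$.

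Put $t=x^r$, where $R=\N r$. Let $E_i$ be the finite set of minimal elements of $\{m\ne0:\la^m=\la_i\}$. The components of an $L_0$-map are uniquely of the form
$$
H_i=\sum_{m\in E_i}\eta_{i,m}(t)\,x^m,
$$
and the map converges if and only if all the $\eta_{i,m}$ do. We have $E_i=\{e_i\}$ for $i\in S$, and for all $i$ if there is no relation \eqref{eq:rel}. For these $i$ we write $H_i=x_i\eta_i(t)$, where $\eta_i(0)\ne0$. Thus
$$
t\circ H=\bar H(t),\qquad\bar H(t):=t\prod_{i\in S}\eta_i(t)^{r_i}.
$$
The series $\bar F$ and $\bar G$ are defined in the same way. They are tangent to the identity, and $\bar F\circ\bar H=\bar H\circ\bar G$.

\emph{Case 1: $\bar G=\id$.} Then $(H\circ G)_i=\sum_m\eta_{i,m}(t)G^m$. Likewise, $(F\circ H)_i$ is a finite sum of terms $f_{i,m}(\bar H)H^m$ with convergent $f_{i,m}$. Expanding both in the monomials $x^m$, $m\in E_i$, turns \eqref{eq:conj} into a finite system $\mathcal E(t,\eta(t))=0$, where $\mathcal E$ is analytic at $(0,\eta(0))$.

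Artin's approximation theorem \cite[Theorem~1.2]{Ar}, valid over non-trivially valued fields of characteristic zero, says that if such a system has a formal solution, then it has a convergent solution with the same value at $t=0$. The resulting map has the same linear part as $H$, so it is an analytic conjugacy.

\emph{Case 2: $\bar G\ne\id$.} By Lemma~\ref{le:par}, $\bar H$ converges. Let $E_i=\{e_i\}$, and write $F_i=\la_ix_if_i(t)$ and $G_i=\la_ix_ig_i(t)$. Then \eqref{eq:conj} gives $\eta_i\cdot(f_i\circ\bar H)=g_i\cdot(\eta_i\circ\bar G)$. So the series $\phi=\log(\eta_i/\eta_i(0))$ satisfies
$$
\phi\circ\bar G-\phi=\log(f_i\circ\bar H)-\log g_i.
$$
By Lemma~\ref{le:clark}, $\phi$ converges, and hence so does $\eta_i$. This finishes the proof if there is no relation \eqref{eq:rel}.

It remains to treat the semi-parabolic case with algebraic coefficients. Here $z=x_s$ and $t=z^q$, where $q$ is the order of $\la_s$. In the notation of Lemma~\ref{le:tri}, we have just seen that $h$ converges. The iterate $g^{\circ q}$ is tangent to the identity. It is not the identity, because $\bar G^{\circ q}\ne\id$. Put $\Delta\phi=\phi\circ g^{\circ q}-\phi$, and let $\mathcal A$ be the ring of convergent series in $z$ with algebraic coefficients.

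Suppose that $A_1,\dots,A_{d-1}$ converge, and let $\phi$ be one of the $J$ entries of $A_d$. By \eqref{eq:sys}, each $\Delta^j\phi$ is an $\mathcal A$-linear combination of $1$ and the entries of $A_d$. Any $J+1$ vectors in $\mathcal A^J$ are linearly dependent. Hence $\sum_{j=0}^Ja_j\Delta^j\phi\in\mathcal A$ for some $a_j\in\mathcal A$, not all zero. By Lemma~\ref{le:clark}, $\phi$ converges. By induction on $d$, so does $H$.
\end{proof}

\subsection{Divergence}\label{ssec:div}

For a vector field $X$ of order at least $2$, let $\exp X$ be the map defined by $\phi\circ\exp X=\sum_jX^j\phi/j!$. It converges if $X$ does: after rescaling, $X$ has coefficients in $p\,\cO$, and $|p^j/j!|\le1$.

The first construction is a $p$-adic counterpart of the divergence caused over $\C$ by a nilpotent part in the presence of small divisors \cite{Br,Yo}. The inductive choice of coefficients is Cremer's device \cite{Cr}.

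\begin{proof}[Proof of Theorem~\ref{th:main}(3)]
\emph{Choice of the data.} Take a resonance $\la^m=\la_i$ with $i\in S$, and put $\mu=m-e_i$. We may assume that $\mu_i\ne0$. Indeed, if $\mu_i=0$, then $\mu\in R\setminus\{0\}$, and we replace $i$ by an index $i'$ in the support of $\mu$, and $m$ by $\mu+e_{i'}$. Since $\la^U$ is infinite, we have $n\ge2$. Fix $l\ne i$.

Choose $u\in U$ with $u_i\ge1$ such that $\la^u$ is not a root of unity. Replacing $u$ by a multiple, we may assume that $|\la^u-1|<p^{-2}$. Then $\ell=\log\la^u$ satisfies $0<|\ell|<p^{-2}$. No non-zero multiple of $u$ lies in $L_0$. So there is a homomorphism $\xi:\Z^n\to\Z$ that vanishes on $L_0$ and has $\xi(u)>0$. The \emph{height} of a monomial is the value of $\xi$ at its weight.

Put $X=x^m\partial_i$ and
$$
F_0=\La\circ\exp X,\qquad F=F_0+P,\qquad P=\sum_{e\ge0}c_eP_e,\qquad P_e=x^{p^eu}x_l\,e_l,
$$
where the $c_e\in\{0,1\}$ are still to be chosen. Then $F_0$ is a normal form, so all its monomials have height $0$. The monomial $P_e$ has height $p^e\xi(u)$.

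\emph{The formal conjugacy.} The operator $\mathcal T\Psi=\Psi\circ F_0-DF_0\cdot\Psi$ preserves heights. Up to terms of higher degree, it multiplies a monomial of weight $\nu$ in the $j$-th component by $\la_j(\la^\nu-1)$. Monomials of positive height have $\la^\nu\ne1$. So $\mathcal T$ is bijective on the maps of order at least $2$ and of any given positive height.

We look for $\Phi=\id+\sum_{\kappa>0}\Phi^{[\kappa]}$, with $\Phi^{[\kappa]}$ of height $\kappa$, such that $F\circ\Phi=\Phi\circ F_0$. By Taylor's formula, the part of height $\kappa$ of this equation is
$$
\mathcal T\Phi^{[\kappa]}=P^{[\kappa]}+\Theta_\kappa,
$$
where $\Theta_\kappa$ involves only the parts of $P$ and $\Phi$ of height less than $\kappa$. Hence $\Phi$ exists. For $\kappa=p^e\xi(u)$, the map $\Phi^{[\kappa]}$ is the sum of $c_e\mathcal T^{-1}P_e$ and a term that depends only on $c_0,\dots,c_{e-1}$.

\emph{A large coefficient.} Put $k=p^e$ and $a=ku+e_l$. The $l$-th component of $F_0$ is $\la_lx_l$. So the $l$-th component $\psi$ of $\mathcal T^{-1}P_e$ is the solution of $\psi\circ F_0-\la_l\psi=x^a$, which is unique among series all of whose monomials $x^b$ have $\la^b\neq\la_l$. On the series in the monomials $x^{a+j\mu}$, composition with $F_0$ is the operator $\la_l\exp(k\ell+X)$. Therefore
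$$
\psi=\la_l^{-1}\sum_{j\ge0}\varphi_jX^jx^a,\qquad\text{where}\quad\frac1{\exp(k\ell+w)-1}=\sum_{j\ge0}\varphi_jw^j.
$$

On the disc $|w|\le\rho:=p^{-2}$ we have $|w^j/(j+1)!|<1$ for $j\ge1$, so $w/(\exp w-1)$ is analytic there and has norm $1$. Hence $1/(\exp w-1)-1/w$ has norm at most $\rho^{-1}$. Its $j$-th Taylor coefficient at $k\ell$ is thus at most $\rho^{-j-1}$ in absolute value. Since $|k\ell|<\rho$, the term $1/w$ dominates, and $|\varphi_j|=|k\ell|^{-j-1}$.

Next, we have
$$
X^kx^a=\prod_{j=0}^{k-1}(ku_i+j\mu_i)\;x^{a+k\mu}.
$$
Since $u_i\ge1$, $\mu_i\ge-1$ and $\mu_i\ne0$, the factors are distinct positive integers. They do not exceed $Ck$, where $C$ is independent of $k$. By Proposition~\ref{pr:leg}, the coefficient of $x^{a+k\mu}$ in $\psi$ has absolute value at least $|\la_l|^{-1}k^k\exp(-Ck)$.

For any $\alpha,\beta\in K$, one of $|\alpha|$ and $|\alpha+\beta|$ is at least $|\beta|$. So we can choose $c_0,c_1,\dots$ in turn in such a way that the same lower bound holds for the corresponding coefficient of $\Phi$, for every $k=p^e$. The degree of $x^{a+k\mu}$ is $O(k)$. Hence $\Phi$ diverges.

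\emph{Conclusion.} Suppose that $F\circ H=H\circ G$, with $H$ convergent and invertible and $G$ a normal form. Then $H_0=\Phi^{-1}\circ H$ satisfies $F_0\circ H_0=H_0\circ G$. By Lemma~\ref{le:Lmap}, all monomials of $H_0$ have height $0$. So $H_0$ is the part of height $0$ of $H=\Phi\circ H_0$, and therefore it converges. Then $\Phi=H\circ H_0^{-1}$ converges, a contradiction.
\end{proof}

The other two constructions use commuting vector fields as an invariant. From now on, all vector fields vanish at the origin. For $\alpha\in K^n$ we put $D_\alpha=\sum_i\alpha_ix_i\partial_i$. If $Y$ has weight $\mu$, then $[D_\alpha,Y]=\langle\alpha,\mu\rangle Y$.

\begin{lem}\label{le:inv}
Let $X_0$ and $X$ be convergent vector fields of order at least $2$ with weights in $L_0$. Assume that:
\begin{enumerate}
\item[(a)] there is an invertible $L_0$-map $\Phi$ with $X(\chi\circ\Phi)=(X_0\chi)\circ\Phi$ for all series $\chi$;
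\item[(b)] every formal vector field that commutes with $X_0$ converges;
\item[(c)] some formal vector field that commutes with $X$ diverges.
\end{enumerate}
Then $\La\circ\exp X$ and $\La\circ\exp X_0$ are formally but not analytically conjugate.
\end{lem}

\begin{proof}
By (a), $\Phi$ is a formal conjugacy. By Lemma~\ref{le:Lmap}, any conjugacy commutes with $\La$, so it conjugates $\exp X$ to $\exp X_0$. Taking logarithms of the substitution operators, we see that it carries $X$ to $X_0$. If it were convergent, it would carry the field in (c) to a divergent field that commutes with $X_0$. This contradicts (b).
\end{proof}

The next construction changes the time along a saddle-node. Over $\C$, such changes of time are known to carry analytic moduli \cite{Ty}.

\begin{proof}[Proof of Theorem~\ref{th:main}(4)]
Take linearly independent $r,r'\in R$, and put $t=x^r$ and $w=x^{r'}$. The field $\Q_p\cap\Qbar$ has infinite degree over $\Q$. So there is a vector $\alpha$ with entries in this field such that $\langle\alpha,r'\rangle=1$, and such that $\mu\in\Z^n$ satisfies $\langle\alpha,\mu\rangle=0$ exactly when $\mu\in\Q r$. Choose $\beta\in\Q^n$ with $\langle\beta,r\rangle=1$ and $\langle\beta,r'\rangle=0$. Then $D_\alpha+tD_\beta$ acts on series in $(w,t)$ as $w\partial_w+t^2\partial_t$.

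Let $\phi=\phi(w,t)$ be the series in \eqref{eq:euler}, and put
$$
X_0=t\,(D_\alpha+tD_\beta),\qquad X=\frac{X_0}{1+X_0\phi}.
$$
Since $X_0\phi=wt^2/(1-w)$, both fields converge. We check the hypotheses of Lemma~\ref{le:inv}.

(a) Define $\Phi$ by $\chi\circ\Phi=\sum_j\phi^jX_0^j\chi/j!$. It is an $L_0$-map tangent to the identity. If a vector field $Z$ commutes with $X_0$, then
\begin{equation}\label{eq:Z}
Z(\chi\circ\Phi)=(Z\chi)\circ\Phi+(Z\phi)\cdot\big((X_0\chi)\circ\Phi\big).
\end{equation}
Taking $Z=X_0$ gives (a).

(c) Taking $Z=D_\alpha$ in \eqref{eq:Z}, we see that $Y=D_\alpha-(D_\alpha\phi)X$ satisfies $Y(\chi\circ\Phi)=(D_\alpha\chi)\circ\Phi$. So $Y$ commutes with $X$. We have
$$
Y(t)=-\frac{t^3}{1+X_0\phi}\sum_{k\ge1}\sum_{j\ge0}\frac{(-1)^jj!}{k^j}\,w^kt^{j+1}.
$$
The monomials $w^kt^{j+1}$ are distinct. For $j=k=p^e$ their degree is $O(k)$, while $|j!/k^j|\ge k^k\exp(-k)$. Hence $Y$ diverges.

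(b) Let $[Y,X_0]=0$. Since $X_0$ commutes with $D_\alpha$, each eigencomponent of $Y$ under $[D_\alpha,\cdot\,]$ commutes with $X_0$. Consider a non-zero component, with eigenvalue $\nu$, and let $W$ be its part of lowest degree. Then $[W,tD_\alpha]=0$, that is,
\begin{equation}\label{eq:W}
W(t)\,D_\alpha=\nu\,t\,W.
\end{equation}
Applying both sides to $t$ gives $\nu W(t)=0$. If $\nu\ne0$, then $W(t)=0$, and \eqref{eq:W} gives $W=0$, which is absurd.

So all weights of $Y$ lie in $\Q r$. They are non-negative multiples of $r$, because the entries of a weight have a non-negative sum. Thus $Y=D_{\gamma(t)}$, where $\gamma$ is a vector of power series in a fractional power of $t$. Put $b=\langle\gamma,r\rangle$. The relation $[Y,X_0]=0$ now reads
$$
b\,(t\alpha+2t^2\beta)=t^3\gamma'(t).
$$
Pairing with $r$ gives $tb'=2b$, so $b=ct^2$ for a constant $c$. Then $\gamma=c\,(t\alpha+t^2\beta)+\gamma(0)$, and $Y$ is a polynomial field.
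\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(5)]
We are in the semi-parabolic case, and $t=x^r$ is a power of $x_s$. Let $\la_i=\la^m$ be a relation \eqref{eq:rel}, so that $i\ne s$ and $m_i=0$. Put $k_1=1$, $k_{j+1}=k_j+p^{k_j^2}$, and $\gamma=-\lim k_j\in\Z_p$. Then $|k_j+\gamma|=p^{-k_j^2}$. So $\gamma$ is irrational, and the series
$$
\phi(t)=\sum_{k\ge1}\frac{t^k}{k+\gamma}
$$
diverges. It satisfies $\gamma\phi+t\phi'=t/(1-t)$.

Choose $\alpha\in\Q_p^n$, with entries linearly independent over $\Q$, such that $\langle\alpha,r\rangle=1$ and $\langle\alpha,m-e_i\rangle=\gamma$. Put
$$
X_0=tD_\alpha,\qquad X=X_0-\frac{t^2x^m}{1-t}\,\partial_i,\qquad\Phi(x)=x+x^m\phi(t)\,e_i.
$$
The series $x^m\phi(t)$ does not involve $x_i$. The equation for $\phi$ therefore gives $X\Phi_j=\alpha_jt\,\Phi_j$ for all $j$, which is hypothesis (a) of Lemma~\ref{le:inv}. The field $x_i\partial_i$ commutes with $X_0$, and $\Phi$ pulls it back to $(x_i+x^m\phi)\partial_i$. This gives (c).

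For (b), let $W\ne0$ be the part of weight $\mu$ of a field that commutes with $X_0$. Then $W$ commutes with $X_0$, so \eqref{eq:W} holds with $\nu=\langle\alpha,\mu\rangle$. Applying it to $t$ gives $(\nu-1)W(t)=0$. So either $\nu=1$, or $W(t)=0$ and then $\nu=0$. By the choice of $\alpha$, we have $\mu=r$ or $\mu=0$. Hence the field is a polynomial.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Examples}\label{sec:ex}

\subsection{Area-preserving maps}

The H\'enon map $(x,y)\mapsto(y,-x+by+y^2)$, with $b\in\C_p$ and $b\ne\pm2$, has eigenvalues $\la$ and $\la^{-1}$ at the origin, where $\la+\la^{-1}=b$. They are resonant. If $|b|>1$, the origin is a saddle. The germ then has a convergent normalization, and its formal class determines its analytic class. If $|b|\le1$, the linear part is not rigid. Thus, for algebraic $b$, this linear part is rigid at only finitely many finite places of $\Q(\la)$.

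\subsection{Germs tangent to the identity}

The identity matrix is rigid for $n=1$ and for no $n\ge2$. For $n=2$, take $r=e_2$, $r'=e_1$, $\alpha=(1,0)$ and $\beta=(0,1)$ in the proof of Theorem~\ref{th:main}(4). We obtain the time-one maps of
$$
X_0=xy\,\partial_x+y^3\partial_y\qquad\text{and}\qquad X=\frac{1-x}{1-x+xy^2}\,X_0 .
$$
They have rational coefficients, converge at every prime, and are formally conjugate over $\Q$. There is no prime $p$ for which they are analytically conjugate over $\C_p$.

\subsection{A single resonance}

Let $\La=\diag(2,4)$ and let $p$ be odd. By the proof of Theorem~\ref{th:main}(3), there are $c_e\in\{0,1\}$ such that
$$
F(x,y)=\Big(2x+x\sum_{e\ge0}c_e\,y^{(p-1)p^{e+2}},\ 4y+4x^2\Big)
$$
is formally conjugate to $(2x,4y+4x^2)$ over $\Q$, but is not analytically conjugate to it over $\C_p$. The two germs are analytically conjugate over $\Q_2$, by Corollary~\ref{co:plane}, and over $\C$, by the classical Poincar\'e--Dulac theorem. So a $p$-adic conjugacy can fail to exist where the complex one exists.

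\subsection{Three variables}

The following matrices all have $\la^U=\{1\}$. So every germ with one of these linear parts has a convergent normalization.
\begin{itemize}
\item The matrix $\diag(1,p^2,p^3)$ is rigid.
\item The matrix $\diag(1,p,p^2)$ is not rigid. However, formal conjugacy implies analytic conjugacy over $\C_p$ for germs with algebraic coefficients.
\item For the hyperbolic matrix $\diag(p,p,p^{-1})$, that implication fails even for germs with algebraic coefficients.
\end{itemize}

\subsection{Cases not covered}

Among diagonal linear parts, our results leave open only those whose core is not resonant and which violate \eqref{eq:D}. This requires a transcendental eigenvalue, and the question then includes that of the optimal arithmetic condition in the theorem of Herman and Yoccoz. We have not treated linear parts with non-trivial Jordan blocks. Nor do we describe the set of analytic classes inside a given formal class when rigidity fails.

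\end{document}
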